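\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\nor}[1]{\|{#1}\|}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Sharp bounds for the eigenfunctions in Mercer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of the eigenfunctions in the Mercer representation of a radial kernel on $\R^d$, which in learning theory are often assumed to be uniformly bounded. For Mat\'ern kernels of any smoothness, with the Lebesgue measure on a smooth domain or a convex polytope, we prove that the $i$-th eigenfunction is bounded by $Ci^{(d-1)/2d}$, and that the exponent is attained on balls. In particular, the assumption is true on every interval. Furthermore, we show that it is false for every infinitely differentiable kernel with non-increasing spectral density and every compactly supported measure with bounded density. For the Gaussian kernel on a cube, the eigenfunctions grow at least like $\sqrt i$ along a subsequence.
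\end{abstract}

\section{Introduction}

A continuous reproducing kernel $K$ on a compact metric space $X$ and a finite measure $\mu$ with support $X$ determine a \emph{Mercer representation}
\begin{equation}\label{mercer}
K(x,t)=\sum_{i\ge1}\sigma_if_i(x)f_i(t),\qquad x,t\in X,
\end{equation}
where the $f_i$ are orthonormal eigenfunctions of the integral operator with kernel $K$ on $L^2(X,\mu)$, and $\sigma_1\ge\sigma_2\ge\dots>0$ are the eigenvalues \cite{Mer}. The existence of \eqref{mercer} is now well understood. De Vito, Umanit\`a and Villa \cite{DUV} prove it for measurable matrix-valued kernels with a separable reproducing kernel Hilbert space (RKHS), and Steinwart and Scovel \cite{SS} characterize its pointwise validity.

This paper concerns the size of the functions $f_i$, on which those theorems are silent. One of the main uses of \eqref{mercer} is to obtain error estimates for learning algorithms, and many such estimates rest on the hypothesis
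\begin{equation}\label{B}
\sup_{i}\nor{f_i}_\infty<\infty ,
\end{equation}
see for example \cite{WSS,MN,VKP}. It is often attributed to the two most common families of kernels, the Mat\'ern and the Gaussian ones. However, Janz, Akhavan and Tsybakov \cite{JAT} have recently pointed out that the bounds of \cite{VKP} for these kernels use \eqref{B} without establishing it.

A first group of earlier results consists of examples. Zhou \cite{Zh} gives a specially built smooth kernel for which \eqref{B} fails. On spheres the answer depends on the basis chosen in each eigenspace: the usual spherical harmonics are unbounded \cite{MNY}, whereas bounded bases exist in dimension at least three \cite{HWZZ}. On an interval, the eigenfunctions can be computed if the spectral density is rational \cite{Yo}, which covers Mat\'ern kernels of half-integer smoothness, and uniform asymptotics are known for some fractional processes \cite{CK}. A second group gives upper bounds. If the RKHS is a Sobolev space, interpolation yields $\nor{f_i}_\infty\le Ci^{1/2}$, together with averaged substitutes for \eqref{B} of the kind used in \cite{SS,FS,SW}. A polynomial upper bound for the Gaussian kernel is in \cite{DP}.

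We prove three results.
\begin{enumerate}[i)]
\item For Mat\'ern kernels on smooth domains and convex polytopes of $\R^d$, the exponent $1/2$ can be lowered to $(d-1)/2d$. Hence \eqref{B} holds on intervals for every smoothness.
\item This exponent is attained on balls. For $d\ge2$ and all but countably many radii, no basis of eigenfunctions satisfies \eqref{B}.
\item For infinitely differentiable kernels with non-increasing spectral density, the Gaussian one included, \eqref{B} fails for every compactly supported measure with bounded density and every basis of eigenfunctions.
\end{enumerate}
We do not decide whether \eqref{B} holds for the isotropic Mat\'ern kernel on a cube of dimension $d\ge2$, where we only have the upper bound.

Item i) is the main result. It is the counterpart of H\"ormander's bound for elliptic operators on closed manifolds \cite{Ho}, extended to the Laplacian on manifolds with boundary in \cite{Gr,So}. Those theorems do not apply here. The Mercer operator has negative order, it is truncated sharply at the boundary, its inverse is in general not local, and the domain may have corners. We show instead that eigenfunctions cannot concentrate near the boundary. For this we combine a Rellich identity \cite{Re} with a commutator estimate, as Hassell and Tao \cite{HT} do for the Dirichlet Laplacian. We also borrow exponential weights from \cite{FH}, wave packets from \cite{CF} and a factorization of the symbol from \cite{KTZ}. The new ingredient is a positive measure, defined in \eqref{defm}, whose mass is controlled near the boundary and which in turn controls all the non-local errors.

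Section~\ref{sec:prel} fixes the notation and the classes of kernels and domains. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:layer} contains the estimate near the boundary, and Section~\ref{sec:proofs} the proofs of the results. Two auxiliary facts are in the appendix.

\section{Preliminaries and notation}\label{sec:prel}

The norm and inner product of $L^2(\R^d)$ are $\nor\cdot$ and $\scal\cdot\cdot$. We set $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and include the factor $(2\pi)^{-d}$ in $d\xi$. The Fourier multiplier with symbol $a$ is $a(D)$. The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means that $a/b$ lies between two such constants.

We consider kernels $K(x,t)=\kappa(x-t)$ with a radial spectral density $\hat\kappa(\xi)=S(|\xi|)$ which is non-negative, integrable and not almost everywhere zero. The RKHS $\hh_K$ consists of the functions on $\R^d$ with
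\[
\nor f_K^2=\int\frac{|\hat f(\xi)|^2}{S(|\xi|)}\,d\xi<\infty .
\]
Given a finite measure $\mu\neq0$ with compact support $X$, let
\[
(L_\mu f)(x)=\int_XK(x,t)f(t)\,d\mu(t).
\]
A \emph{Mercer basis} is an orthonormal basis $\{f_i\}$ of $(\ker L_\mu)^\perp$ made of real continuous eigenfunctions, with non-increasing eigenvalues $\sigma_i$. We write $\nor{f_i}_\infty=\max_X|f_i|$.

\begin{definition}\label{def:mat}
The kernel $K$ is of \emph{Mat\'ern type}, of order $\alpha>d/2$, if $\hat\kappa$ is smooth and strictly positive, and there are $c_0>0$ and $0<\delta\le1$ such that
\[
\hat\kappa(\xi)=c_0\,\frac{1+e(\xi)}{(1+|\xi|^2)^{\alpha}},\qquad
|\partial^\gamma e(\xi)|\le C_\gamma(1+|\xi|)^{-\delta-|\gamma|}\quad\text{for all }\gamma .
\]
\end{definition}
\noindent The Mat\'ern kernel of smoothness $\alpha-d/2$ is an example, for any length scale, and so is any finite sum of Mat\'ern kernels.

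\begin{definition}\label{def:dom}
A bounded Lipschitz domain $\Omega\subset\R^d$ is \emph{admissible} if there are $r_1,\dots,r_p\in C_c^\infty(\R^d)$ such that
\begin{enumerate}[a)]
\item $r_j\ge0$ on $\Omega$, and $\nabla r_j\ne0$ at every zero of $r_j$ in $\overline\Omega$;
\item every point of $\partial\Omega$ is a zero of some $r_j$.
\end{enumerate}
\end{definition}
\noindent Intervals, convex polytopes and bounded smooth domains are admissible.

Let $K$ be of Mat\'ern type and $\mu$ the Lebesgue measure on $\Omega$. Then $\hh_K=H^\alpha(\R^d)$ with an equivalent norm, and $\sigma_i\asymp i^{-2\alpha/d}$ \cite{Wi}. The \emph{frequency} of $f_i$ is the largest $k_i\ge0$ with $S(k_i)=\sigma_i$, so that
\begin{equation}\label{weyl}
1+k_i\asymp i^{1/d}.
\end{equation}

Finally, we recall two properties of bounded Lipschitz domains, see Chapter~1 of \cite{Gv}. There is a smooth compactly supported vector field $Y_0$ with $Y_0\cdot\mathbf n\ge1$ almost everywhere on $\partial\Omega$, where $\mathbf n$ is the outer normal. Moreover, since $2\alpha>1$,
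\begin{equation}\label{interp}
\nor v_{H^1(\Omega)}\le C\nor v_{L^2(\Omega)}^{1-1/2\alpha}\,\nor v_{H^{2\alpha}(\R^d)}^{1/2\alpha}.
\end{equation}

\section{The size of Mercer eigenfunctions}\label{sec:main}

Our main result bounds at once all the eigenfunctions whose frequencies lie in a window of length one.

\begin{theorem}\label{main}
Let $K$ be of Mat\'ern type and let $\mu$ be the Lebesgue measure on an admissible domain $\Omega\subset\R^d$. There is a constant $C$ such that every Mercer basis has the following properties:
\begin{enumerate}[i)]
\item for all $k\ge0$ and $x\in\overline\Omega$,
\begin{equation}\label{window}
\sum_{k\le k_i\le k+1}f_i(x)^2\le C(1+k)^{d-1};
\end{equation}
\item $\nor{f_i}_\infty\le C\,i^{\frac{d-1}{2d}}$ for all $i$;
\item if $d=1$, the basis is uniformly bounded.
\end{enumerate}
\end{theorem}
\noindent Integrating \eqref{window} over $\Omega$ and comparing with \eqref{weyl} shows that its exponent is optimal on every domain. By item iii), a tensor product of one-dimensional Mat\'ern kernels on a box has a uniformly bounded Mercer basis in any dimension. The next result shows that item ii) is optimal on balls.

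\begin{proposition}\label{ball}
Let $d\ge2$, $\hat\kappa(\xi)=(1+|\xi|^2)^{-\alpha}$, and let $\mu$ be the Lebesgue measure on a ball of radius $t$. There is a Mercer basis such that
\begin{equation}\label{lower}
\limsup_{i\to\infty}\ i^{-\frac{d-1}{2d}}\nor{f_i}_\infty>0 .
\end{equation}
If $t$ is outside a countable set, \eqref{lower} holds for every Mercer basis.
\end{proposition}

For smooth kernels, \eqref{B} fails in every dimension and whatever the shape of $X$.

\begin{theorem}\label{smooth}
Assume that $\kappa\in C^\infty(\R^d)$, that $S$ is non-increasing, and that $\mu$ has compact support and a bounded density.
\begin{enumerate}[i)]
\item No Mercer basis is uniformly bounded.
\item If $K$ is a Gaussian kernel and $\mu$ is the Lebesgue measure on a cube, every Mercer basis satisfies $\limsup_{i\to\infty}i^{-1/2}\nor{f_i}_\infty>0$.
\end{enumerate}
\end{theorem}
\noindent Item i) applies to the Gaussian, rational quadratic and inverse multiquadric kernels.

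\section{An estimate near the boundary}\label{sec:layer}

In this section $K$ and $\Omega$ are as in Theorem~\ref{main}, and all constants depend only on them. Let $k$ be large and $h=1/k$. Take a real combination $f=\sum c_if_i$ of the eigenfunctions with $k\le k_i\le k+1$, with $\sum c_i^2=1$, and extend it by zero outside $\Omega$. We rescale so that the frequency becomes one, and set
\[
U=k\Omega,\qquad \phi(x)=h^{d/2}f(hx),\qquad s(\xi)=\frac{S(k|\xi|)}{S(k)},
\]
\[
u=s(D)\phi,\qquad g=u-\phi .
\]
Thus $\nor\phi=1$ and $\phi$ vanishes outside $U$. Since $\sigma_i/S(k)=1+O(h)$,
\begin{equation}\label{ginside}
\nor g_{L^2(U)}\le Ch .
\end{equation}
For $R\ge1$ let
\[
U_R=\{x:\dist(x,U)<R\},\qquad \Gamma_R=\{x\in U:\dist(x,\partial U)<R\}.
\]

Fix a radial $\rho\ge0$ in $C_c^\infty(\{|x|<1\})$, with integral one, such that the value $\beta$ of $\hat\rho$ on the unit sphere is positive and
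\[
b(\xi):=\hat\rho(\xi)-\beta\asymp\frac{1-|\xi|^2}{1+|\xi|^2}.
\]
Any sufficiently concentrated dilate of a radial bump has these properties. Put $\tau=(h^2+|\xi|^2)^{1/2}$ and $s_*=(1+h^2)^\alpha\tau^{-2\alpha}$. Definition~\ref{def:mat} gives $s\asymp\tau^{-2\alpha}$ and
\begin{equation}\label{sstar}
|s/s_*-1|\le
\begin{cases}C(h/\tau)^\delta,&|\xi|\le1/2,\\ Ch^\delta|b|,&|\xi|\ge1/2.\end{cases}
\end{equation}
Hence $s-1\asymp(1+s)b$ for small $h$. In particular
\begin{equation}\label{defm}
dm=b\,(s-1)\,|\hat\phi|^2\,d\xi
\end{equation}
is a positive measure, whose total mass we also denote by $m$, and
\begin{equation}\label{mequiv}
dm\asymp(1+s)\,b^2|\hat\phi|^2d\xi,\qquad |\hat g|^2d\xi\asymp(1+s)\,dm .
\end{equation}
So $m$ measures the part of $\phi$ whose frequency is not one.

\begin{theorem}\label{layer}
There are constants $C$ and $q$ such that, for all large $k$ and all $R\ge1$,
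\[
m\le Ch,\qquad \nor g_{L^2(U_R)}^2+\nor\phi_{L^2(\Gamma_R)}^2\le CR^qh .
\]
\end{theorem}

The proof needs three lemmas. For a smooth real vector field $Y$, let $\DD_Y=2Y\cdot\nabla+\dive Y$. This operator is skew-symmetric, and $v\,\DD_Yv=\dive(v^2Y)$.

\begin{lemma}\label{rellich}
For every smooth real vector field $Y$,
\[
|\scal\phi{\DD_Yu}|\le Ch\,\sup_U\big(|Y|+|\dive Y|\big).
\]
\end{lemma}
\begin{proof}
We start in the original variables. Let $v=\kappa*f/S(k)$ and $A=(1/\hat\kappa)(D)$, so that $f=S(k)Av$. We have $\nor v_{L^2(\Omega)}\le C$, $\nor v_{H^{2\alpha}}\le Ck^{2\alpha}$ and $\nor v^2_{H^\alpha}\le C\scal{Av}v\le Ck^{2\alpha}$. By \eqref{interp}, $\nor v_{H^1(\Omega)}\le Ck$. The divergence theorem gives
\[
\int_{\partial\Omega}v^2\le\int_\Omega v\,\DD_{Y_0}v
=S(k)\scal{Av}{\DD_{Y_0}v}+\int_\Omega(v-f)\,\DD_{Y_0}v .
\]
The last integral is bounded, because $\nor{v-f}_{L^2(\Omega)}\le Ch$. For Schwartz functions $2\scal{Av}{\DD_{Y_0}v}=\scal{[A,\DD_{Y_0}]v}v$, and the commutator is a pseudodifferential operator of order $2\alpha$. Hence $|\scal{Av}{\DD_{Y_0}v}|\le C\nor v^2_{H^\alpha}$, and by density this holds on $H^{2\alpha}$. Therefore $\int_{\partial\Omega}v^2\le C$.

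After rescaling, $\nor u_{H^1(U)}\le C$ and $\int_{\partial U}u^2\le Ch$. The lemma follows from \eqref{ginside} and
\[
\scal\phi{\DD_Yu}=\int_{\partial U}u^2\,Y\cdot\mathbf n-\int_Ug\,\DD_Yu .\qedhere
\]
\end{proof}

The errors at distance $R$ from the boundary will be controlled by the mass of $m$ near the frequency $1/R$. For $R\ge1$ we set
\[
m_R=h+\frac mR+\int\min\Big(R\tau,\frac1{R\tau}\Big)dm .
\]
Then $m/R\le m_R\le h+2m$ and $m_{aR}\le a\,m_R$ for $a\ge1$. Moreover, for every $\ell\geq1$,
\begin{equation}\label{pigeon}
\sum_{j=1}^\ell m_{2^j}\le\ell h+5m .
\end{equation}
From now on $J$ is a fixed even integer with $J\ge\alpha+1$.

\begin{lemma}\label{outside}
For all $R\ge1$ we have $\nor g^2_{L^2(U_R)}\le CR^{2\alpha}m_R$. Furthermore,
\begin{equation}\label{mlocal}
m\le C\big(h+\nor{\rho*\phi}^2_{L^2(U_1\setminus U)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $R\le c/h$. Since $\Omega$ is Lipschitz, there is a set of at most $C$ vectors $y$, with $|y|\le CR$, such that each $x\in U_R\setminus U$ satisfies $x+y,\dots,x+Jy\in U$ for one of them. Then $g(x)$ is, up to sign, the $J$-th difference of $g$ with step $y$ plus a combination of values of $g$ in $U$. By Plancherel's theorem and \eqref{ginside},
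\[
\nor g^2_{L^2(U_R)}\le Ch^2+C\int\min(1,R\tau)^{2J}|\hat g|^2d\xi .
\]
If $R>c/h$ this inequality is trivial, because $R\tau\ge c$. The first claim follows from \eqref{mequiv} and
\[
\min(1,R\tau)^{2J}(1+\tau^{-2\alpha})\le R^{2\alpha}\Big(\frac1R+\min\Big(R\tau,\frac1{R\tau}\Big)\Big).
\]
By \eqref{defm}, $m=\scal g{\rho*\phi-\beta\phi}$. The second factor vanishes outside $U_1$, and $U$ contributes $O(h)$. Hence
\[
m\le Ch+C(m+h)^{1/2}\nor{\rho*\phi}_{L^2(U_1\setminus U)},
\]
which gives \eqref{mlocal}.
\end{proof}

Let $r_j$ be one of the functions of Definition~\ref{def:dom}, normalized so that $|\nabla r_j|\le1$, and put $r(x)=h^{-1}r_j(hx)$. Then $r\ge0$ on $U$, $|\nabla r|\le1$ and $|\nabla^lr|\le C_lh^{l-1}$. Set $n=J+1$ and assume that
\begin{equation}\label{range}
R\ge2,\qquad R^{2n}\le h^{-\delta}.
\end{equation}
With a small constant $\eps_0\le1/2$ chosen below, define
\[
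\eps=\frac{\eps_0}R,\qquad w=e^{-\eps r}(\rho*\phi),\qquad E=\nor{\nabla r\cdot\nabla w}^2,\qquad M=\nor{e^{-2\eps r}\phi}.
\]

\begin{lemma}\label{commutator}
There is a constant $q_0$ such that, under \eqref{range},
\begin{gather}
\int_{\{r\le1\}}|\rho*\phi|^2\le C(E+h),\qquad M^2\le CR^2(E+h)+Cm,\label{poinc}\\
E\le CR^{q_0}h+C\sqrt{m_R(m+h)}.\label{Ebound}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Step 1: proof of \eqref{poinc}.} On the support of $w$ we have $r\ge-1$, so $\nor w\le C$. By Definition~\ref{def:dom}, $|\nabla r|\ge c$ on the part of this support where $r\le c/h$. Let $0<\eta\le1$ and $I=\int e^{-2\eta r}w^2$. Integrating the divergence of $e^{-2\eta r}w^2\nabla r$ gives
\begin{align*}
2\eta\int e^{-2\eta r}|\nabla r|^2w^2&=\int e^{-2\eta r}\big(2w\,\nabla r\cdot\nabla w+w^2\Delta r\big)\\
&\le C\sqrt{IE}+Ch .
\end{align*}
The region $r>c/h$ contributes at most $Ce^{-2c\eta/h}\le Ch/\eta$ to $I$. Hence $\eta I\le C\sqrt{IE}+Ch$, and $I\le C\eta^{-2}(E+h)$. The choice $\eta=1$ gives the first inequality. The choice $\eta=\eps$ gives the second, because $\beta\phi=\rho*\phi-b(D)\phi$, $\nor{b(D)\phi}^2\le Cm$, and $r\ge0$ on $U$.

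\smallskip
\emph{Step 2: splitting of the symbol.} We approximate $s$ by a symbol which is analytic in a strip of width comparable to $1/R$. Let $Z=R^{-2}+|\xi|^2$ and $\omega=R^{-2}-h^2>0$. The binomial series
\[
\tau^{-2\alpha}=(Z-\omega)^{-\alpha}=\sum_{l\ge0}a_l\,\omega^lZ^{-\alpha-l}
\]
has positive coefficients. Define
\[
s_1=\gamma\sum_{l<n}a_l\,\omega^lZ^{-\alpha-l},\qquad s_0=s-s_1,
\]
where $\gamma\asymp1$ is such that $s_1=1$ on the unit sphere. Then $s_1\le C\min(R^{2\alpha},s)$. With $\Theta(t)=(1-t)^\alpha\sum_{l<n}a_lt^l$ we have
\[
\frac{s_1}{s_*}=\frac{\Theta(\omega/Z)}{\Theta(\omega/(1+R^{-2}))}.
\]
Here $0\le1-\Theta(t)\le Ct^n$ on $[0,1]$, $|\Theta'(t)|\le Ct^{n-1}$ on $[0,1/2]$, and $\omega/Z\le(1+R^2|\xi|^2)^{-1}$. Together with \eqref{sstar} and \eqref{range}, this yields
\begin{equation}\label{szero}
|s_0|\le\begin{cases}Cs\,(1+R\tau)^{-2n},&|\xi|\le1/2,\\ CR^{-2n}s\,|b|,&|\xi|\ge1/2.\end{cases}
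\end{equation}
The convolution kernel $G_1$ of $s_1(D)$ is a combination, with bounded coefficients, of the functions $R^{2\alpha-d}\kappa_l(z/R)$, where $\hat\kappa_l=(1+|\xi|^2)^{-\alpha-l}$. Both $\kappa_l$ and $\nabla\kappa_l$ are locally integrable and decay like $e^{-|z|}$ up to a power of $|z|$. Hence, for some constant $q_1$,
\begin{equation}\label{moment}
\int(1+|z|)^4e^{\eps|z|}\big(|G_1|+|\nabla G_1|\big)\,dz\le CR^{q_1}.
\end{equation}

\smallskip
\emph{Step 3: the positive term.} Let $\theta\in\R^d$ with $|\theta|\le1$. Replacing $\xi$ by $\xi-i\eps\theta$ turns $Z$ into $Z-\eps^2|\theta|^2-2i\eps\,\theta\cdot\xi$. The real part of this number lies in $[3Z/4,Z]$, and its imaginary part is at most $\eps_0Z$ in modulus. We fix $\eps_0$ so small that its argument is at most $\pi/(2\alpha+2n)$ in modulus. Then the imaginary part of every term of $s_1(\xi-i\eps\theta)$ has the sign of $\theta\cdot\xi$. Keeping the first term only,
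\begin{equation}\label{positive}
(\theta\cdot\xi)\operatorname{Im}s_1(\xi-i\eps\theta)\ge c\eps\,(\theta\cdot\xi)^2Z^{-\alpha-1}
\ge c\eps\,(\theta\cdot\xi)^2|\hat\rho(\xi-i\eps\theta)|^2 .
\end{equation}

For a convolution kernel $G$, define
\begin{equation}\label{defB}
\BB[G]\psi=\nabla r\cdot\nabla\big(e^{-\eps r}\,G*(e^{\eps r}\psi)\big),
\end{equation}
and let $\BB_\theta[G]$ be the multiplier with symbol $i(\theta\cdot\xi)\hat G(\xi-i\eps\theta)$. By \eqref{positive},
\[
-\scal F{\BB_\theta[G_1]F}\ge c\eps\nor{\BB_\theta[\rho]F}^2
\]
for every real $F\in L^2(\R^d)$. Let $\chi_a(x)=(h/\pi)^{d/4}e^{-h|x-a|^2/2}$, so that $\int\chi_a(x)^2da=1$, and put
\begin{equation}\label{defBt}
\widetilde\BB[G]=\int\chi_a\,\BB_{\nabla r(a)}[G]\,\chi_a\,da .
\end{equation}
Take $\psi=e^{-\eps r}\phi$, which has norm at most one. By the Cauchy--Schwarz inequality in $a$,
\[
-\scal\psi{\widetilde\BB[G_1]\psi}\ge c\eps\int\nor{\BB_{\nabla r(a)}[\rho](\chi_a\psi)}^2da\ge c\eps\nor{\widetilde\BB[\rho]\psi}^2 .
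\]
Lemma~\ref{packets} in the appendix and \eqref{moment} allow us to remove the tildes at the cost of $CR^{q_1}h$. Since $\BB[\rho]\psi=\nabla r\cdot\nabla w$, we get
\[
c\eps E\le-\scal\psi{\BB[G_1]\psi}+CR^{q_1}h .
\]

Now let $Y=-e^{-2\eps r}\nabla r$, for which
\[
\DD_Y=-e^{-\eps r}(2\nabla r\cdot\nabla+\Delta r)\,e^{-\eps r}.
\]
As $\Delta r=O(h)$, we have $\scal\phi{\DD_Ys_1(D)\phi}=-2\scal\psi{\BB[G_1]\psi}+O(R^{q_1}h)$. By Lemma~\ref{rellich}, $\scal\phi{\DD_Ys(D)\phi}=O(h)$. Therefore
\begin{equation}\label{step3}
c\eps E\le|\scal\phi{\DD_Ys_0(D)\phi}|+CR^{q_1}h .
\end{equation}

\smallskip
\emph{Step 4: the remainder.} We claim that
\begin{equation}\label{step4}
|\scal\phi{\DD_Ys_0(D)\phi}|\le C\sqrt{m_R}\,\Big(\frac{\sqrt m}R+\frac M{R^2}\Big).
\end{equation}
Note that $|\nabla^lY|\le C_lR^{-l}e^{-2\eps r}$. Write $s_0(D)\phi=v+v'$, where $v$ contains the frequencies $|\xi|\le1/2$ and $v'$ the others. By \eqref{szero} and $2\alpha>1$, we have $\nor{v'}_{H^1}\le CR^{-2n}\sqrt m$. So $v'$ contributes at most $CR^{-2n}M\sqrt m\le CR^{-2}M\sqrt{m_R}$.

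Next we show that
\begin{equation}\label{vder}
\nor{\nabla^lv}^2_{L^2(U_R)}\le CR^{2\alpha-2l}m_R,\qquad 0\le l\le2J+1 .
\end{equation}
For $l=2J+1$ the bound holds on all of $\R^d$, because \eqref{mequiv} and \eqref{szero} give
\[
\nor{\nabla^lv}^2\le CR^{2\alpha-2l}\int(R\tau)^{2l-2\alpha}(1+R\tau)^{-4n}\,dm .
\]
For $l=0$ we write $v=g-(s_1-1)(D)\phi-v'$. If $|\xi|\ge1/2$, then $|s_1-1|\le|s-1|+|s_0|\le C|b|$. If $|\xi|\le1/2$, then
\[
|s_1-1|^2|\hat\phi|^2d\xi\le C\min(R^{4\alpha}\tau^{2\alpha},\tau^{-2\alpha})\,dm .
\]
Hence $\nor{(s_1-1)(D)\phi}^2\le CR^{2\alpha}m_R$. By Lemma~\ref{outside}, the bound for $l=0$ holds on $U_{(1+d)R}$. The intermediate cases follow by interpolation on each cube of a grid of side $R$ that meets $U_R$.

Take $\zeta\in C_c^\infty(U_R)$ equal to one on $U$, with $|\nabla^l\zeta|\le C_lR^{-l}$, and put $F=\zeta\,\DD_Yv$. By \eqref{vder},
\[
\nor{e^{2\eps r}\nabla^lF}\le CR^{\alpha-1-l}\sqrt{m_R},\qquad 0\le l\le2J .
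\]
The same holds without the weight, because $r\ge-R$ on $U_R$. We split
\[
\scal\phi{\DD_Yv}=\scal\phi{(-\Delta)^{J/2}F}+\int(1-|\xi|^J)\,\hat\phi\,\overline{\hat F}\,d\xi .
\]
Since $J$ is even and $J\ge\alpha+1$, the first term is at most $CR^{-2}M\sqrt{m_R}$ in modulus. For the second we use $|1-|\xi|^J|\le C|b|(1+|\xi|)^J$ and $b^2|\hat\phi|^2d\xi\le C\tau^{2\alpha}dm$. It is then bounded by
\[
C\sqrt m\,\nor{\tau^\alpha(1+|\xi|)^J\hat F}\le C\sqrt m\,R^{-\alpha}\nor{(1+R|\xi|)^{2J}\hat F}\le\frac CR\sqrt{m\,m_R}.
\]
This proves \eqref{step4}.

Combining \eqref{step3}, \eqref{step4} and \eqref{poinc}, we obtain
\[
E\le CR^{q_1+1}h+C\sqrt{m_R}\,\sqrt{E+m+h}.
\]
Since $m_R\le2(m+h)$, inequality \eqref{Ebound} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{layer}]
Every point of $U_1\setminus U$ satisfies $r\le1$ for one of the $p$ functions $r$. Hence \eqref{mlocal} and Lemma~\ref{commutator} give $m\le CR^{q_0}h+C\sqrt{m_R(m+h)}$, and so
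\[
m\le C_1(R^{q_0}h+m_R),
\]
where $C_1$ does not depend on $R$. Fix an integer $\ell\ge10C_1$. For small $h$, all of $R=2,4,\dots,2^\ell$ satisfy \eqref{range}. By \eqref{pigeon}, one of them has $m_R\le h+m/(2C_1)$. With this choice we get $m\le Ch$.

The bound on $g$ now follows from Lemma~\ref{outside}. Every point of $\Gamma_R$ satisfies $r\le R$ for one of the functions $r$. So, under \eqref{range}, Lemma~\ref{commutator} gives $\nor\phi^2_{L^2(\Gamma_R)}\le CR^{q_0+2}h$. The case $R<2$ reduces to $R=2$. Finally, if $R^{2n}>h^{-\delta}$, then $\nor\phi^2=1\le R^{2n/\delta}h$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Items ii) and iii) follow from i) and \eqref{weyl}. In i) we may assume that $k$ is large. With the notation of Section~\ref{sec:layer}, it is enough to prove that
\begin{equation}\label{goal}
|u(x)|\le C\sqrt h,\qquad x\in\overline U .
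\end{equation}
Indeed, $u(x)=h^{d/2}\sum c_i\sigma_iS(k)^{-1}f_i(hx)$ on $\overline U$, and the supremum over all unit vectors $(c_i)$ gives \eqref{window}.

Take a smooth partition of unity $1=\eta_0+\eta_\infty+\sum_l\eta_l$ on the frequency space. Here $\eta_0$ has compact support in $\{|\xi|<1\}$, $\eta_\infty$ is supported in $\{|\xi|\ge1+c\}$, and each of the finitely many $\eta_l$ is supported within distance $1/4$ of a unit vector. Then
\[
u=\eta_\infty(D)u+\eta_0(D)\phi+(1-\eta_\infty)(D)g+\sum_l\eta_l(D)\phi .
\]
By the Cauchy--Schwarz inequality and \eqref{mequiv}, the first two terms are bounded by $C\sqrt m\le C\sqrt h$. The third is the convolution of $g$ with a fixed Schwartz function. For any $N$, at $x\in\overline U$ it is at most $C_N\sum_{j\ge0}2^{-jN}\nor g_{L^2(U_{2^j})}$, which is $O(\sqrt h)$ by Theorem~\ref{layer}.

For the remaining terms we first observe that, if $N$ is large,
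\begin{equation}\label{pairing}
\iint\frac{|g(x)|\,|\phi(y)|}{(1+|x-y|)^N}\,dx\,dy\le Ch .
\end{equation}
The part $x\in U$ is bounded by \eqref{ginside}. If $x\notin U$, $y\in U$ and $|x-y|<R$, then $x\in U_R$ and $y\in\Gamma_R$. So the other part is at most
\[
C\sum_{j\ge0}2^{j(d-N)}\nor g_{L^2(U_{2^j})}\nor\phi_{L^2(\Gamma_{2^j})}\le Ch .
\]

Let $W=\eta_l(D)\phi$, which is a Schwartz function. After a rotation, $\eta_l$ is supported near $(1,0,\dots,0)$. Write $\xi=(\xi_1,\xi')$ and $a(\xi')=(1-|\xi'|^2)_+^{1/2}$, with $a=1$ if $d=1$. On the support of $\eta_l$, both $s-1$ and $\xi_1-a(\xi')$ vanish exactly on the unit sphere, and to first order. Hence the symbols
\[
\tilde\eta=\eta_l\,\frac{\xi_1-a(\xi')}{s-1}
\]
are bounded in $C_c^\infty$, uniformly in $h$, and $(D_1-a(D'))W=\tilde\eta(D)g$. Since $a(D')$ is self-adjoint,
\[
\Big|\frac d{dx_1}\int|W|^2dx'\Big|\le2\int|\tilde\eta(D)g|\,|W|\,dx' .
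\]
Integrating in $x_1$ and using \eqref{pairing}, we get $\int|W(x_1,x')|^2dx'\le Ch$ for every $x_1$. As $W$ has bounded frequencies in $x'$, it follows that $|W|\le C\sqrt h$. This proves \eqref{goal}.
\end{proof}

The lower bounds use the function
\[
N_\lambda(x)=\sum_i\frac{\sigma_i}{\sigma_i+\lambda}\,f_i(x)^2,\qquad\lambda>0,\ x\in X,
\]
which is estimated from below by Lemma~\ref{christoffel} in the appendix.

\begin{proof}[Proof of Proposition~\ref{ball}]
Let the ball $\Omega$ be centered at the origin. For a spherical harmonic $H$ of degree $l$, the space of functions $a(|x|)H(x/|x|)$ is invariant under $L_\mu$. The eigenvalues on it, $\sigma_{l,1}(t)\ge\sigma_{l,2}(t)\ge\dots$, do not depend on $H$. Choose a Mercer basis adapted to these spaces. Only its radial elements can be non-zero at the origin.

If $f$ is a combination of eigenfunctions with $k_i\le k$, it is the restriction of a function whose $H^{2\alpha}$ norm is at most $(1+k^2)^\alpha\nor f_{L^2(\Omega)}$. By \eqref{interp}, $\nor{\nabla f}_{L^2(\Omega)}\le C(1+k)\nor f_{L^2(\Omega)}$. The min-max principle for the radial Neumann Laplacian then shows that at most $C(1+k)$ radial $f_i$ have $k_i\le k$.

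Suppose that \eqref{lower} fails, so that $f_i(0)^2=o(k_i^{d-1})$. Summing over dyadic ranges of $k_i$ and using $2\alpha>d$, we get $N_\lambda(0)=o(k^d)$ for $\lambda=k^{-2\alpha}$ and $k\to\infty$. On the other hand, Lemma~\ref{christoffel} applied to $F(kx)$, with $F\in C_c^\infty$ and $F(0)=1$, gives $N_\lambda(0)\ge ck^d$. This contradiction shows that \eqref{lower} holds along the radial eigenfunctions.

It remains to show that, for $t$ outside a countable set, the radial eigenvalues are simple eigenvalues of $L_\mu$. Let $f\neq0$ be an eigenfunction with eigenvalue $\sigma$, extended by zero. The divergence theorem and Plancherel's theorem give
\[
\sigma t\int_{\partial\Omega}f^2=\scal f{(2x\cdot\nabla+d)(\kappa*f)}=-\int\xi\cdot\nabla\hat\kappa(\xi)\,|\hat f(\xi)|^2d\xi>0 .
\]
So no eigenfunction vanishes identically on the boundary. Therefore, for fixed $l$, the numbers $\sigma_{l,j}(t)$ are distinct.

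By scaling, $L_\mu$ is unitarily equivalent to the compression of $\hat\kappa(D/t)$ to the unit ball, which depends analytically on $t>0$. Hence each $\sigma_{l,j}$ is real analytic. Its limit behaviour is classical \cite{Wi2}, and we recall the argument. As $t\to\infty$, the symbol $t^2(1-\hat\kappa(\xi/t))$ increases to $\alpha|\xi|^2$. Unit vectors on which the corresponding forms stay bounded, along a sequence $t\to\infty$, form a precompact set in $L^2$ of the unit ball, with limit points in $H_0^1$. By the min-max principle,
\[
\lim_{t\to\infty}t^2\big(1-\sigma_{l,j}(t)\big)=\alpha z_{l,j}^2,
\]
where $z_{l,j}$ is the $j$-th positive zero of the Bessel function of order $l+d/2-1$. By Siegel's theorem \cite[\S15.28]{Wa}, the Bessel functions of orders $d/2-1$ and $l+d/2-1$ have no common positive zero if $l\ge1$. So, for $l\ge1$, the analytic function $\sigma_{0,j}-\sigma_{l,j'}$ is not identically zero, and it has at most countably many zeros.
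\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
After a translation, $0\in X\subset Q=[-2L,0]\times[-L,L]^{d-1}$ for some $L$. Fix $t_0>0$ with $S(t_0)>0$. We need one upper and two lower estimates.

First, there is $a>0$ such that, for all integers $j\ge1$,
\begin{equation}\label{eig}
\sigma_i\le C\big(S(aj)+2^{-j}\big),\qquad i>j^d .
\end{equation}
Indeed, split a unit vector of $\hh_K$ at the frequency $aj$. The high part has squared $L^2$ norm at most $S(aj)$. The derivatives of order $j$ of the low part, in any direction, are bounded by $\kappa(0)^{1/2}(aj)^j$. If $a$ is small, the low part therefore differs on $Q$ from its Taylor polynomial of degree $j-1$ by at most $C2^{-j}$. These polynomials form a space of dimension at most $j^d$, and the min-max principle gives \eqref{eig}.

Second, let $l\ge2$. The Legendre expansion shows that there is a polynomial $P$, of degree at most $l$ in each variable, with $\nor P_{L^2(Q)}=1$, coefficients bounded by $C^l$, and $P(0)^2\ge cl^{d+1}$. An endpoint of an interval contributes here a factor $l^2$, and a midpoint a factor $l$. With $a'=t_0/\sqrt d$, let
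\[
F(x)=P(x)\prod_{j=1}^d\Big(\frac{\sin(a'x_j/(l+1))}{a'x_j/(l+1)}\Big)^{l+1}.
\]
Then $|F|\le|P|$, $F(0)=P(0)$, and $\hat F$ is supported in $\{|\xi|\le t_0\}$. Hence $\nor F_K^2\le\nor F^2/S(t_0)\le l^{C_0l}$ for some constant $C_0$. By Lemma~\ref{christoffel}, $N_\lambda(0)\ge cl^{d+1}$ whenever $\lambda\le l^{-C_0l}$. In particular,
\begin{equation}\label{low1}
\lim_{\lambda\to0}\frac{N_\lambda(0)}{\log^d(1/\lambda)}=\infty .
\end{equation}

Third, consider the functions $F\in L^2(\R^d)$ with $\hat F$ supported in the unit ball. On this space, $|F(0)|$ is not bounded by a multiple of $\nor F_{L^2(\{x_1\le0\})}$. Otherwise there would be $\varphi\in L^2$, supported in a half-space $\{x_1\le0\}$, with $\hat\varphi=1$ on the unit ball. For almost every $\xi'$ with $|\xi'|<1$, the uniqueness theorem for Hardy spaces would give $\hat\varphi(\cdot,\xi')\equiv1$, which is not square integrable. Hence, given $A>0$, we can choose such an $F$ with $F(0)=1$ and with norm on the half-space so small that Lemma~\ref{christoffel}, applied to $F(kx)$, gives
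\begin{equation}\label{low2}
N_\lambda(0)\ge Ak^d\qquad\text{whenever }0<\lambda\le\vartheta S(k).
\end{equation}
Here $\vartheta>0$ depends on $A$, but not on $k$.

We now prove item i). By \eqref{low1}, we may decrease $\vartheta$ so that $\vartheta S(t_0)\le1/2$ and $N_\lambda(0)\ge A\log^d(1/\lambda)$ for $\lambda\le\vartheta S(t_0)$. Take $N\ge d+1$ with $2^N\ge2/\vartheta$. Since $\kappa$ is smooth, $\hat\kappa$ has finite moments of all orders. As $S$ is monotone, $t^NS(t)$ is bounded on $[t_0,\infty)$. Choose $k\ge t_0$ at which it is at least half of its supremum, and put $\lambda=\vartheta S(k)>0$. Then $S(t)/\lambda\le(2k/t)^N$ for $t\ge k$. By \eqref{eig},
\begin{align*}
\sum_i\frac{\sigma_i}{\sigma_i+\lambda}
&\le1+C\sum_{j\ge1}j^{d-1}\Big[\min\Big(1,\frac{2k}{aj}\Big)^{d+1}+\min\Big(1,\frac{2^{-j}}\lambda\Big)\Big]\\
&\le C\big(k^d+\log^d(1/\lambda)\big)\le\frac{2C}A\,N_\lambda(0),
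\end{align*}
where $C$ does not depend on $A$. Therefore $\sup_if_i(0)^2\ge A/2C$, and $A$ is arbitrary.

For item ii), place a vertex of the cube at the origin and take $Q$ to be the cube. The origin is now an endpoint in every variable, so $P(0)^2\ge cl^{2d}$. Hence $N_\lambda(0)\ge cl^{2d}$ for $\lambda=l^{-C_0l}$. For the Gaussian kernel, the derivatives of order $j$ of a unit vector of $\hh_K$ are bounded by $(Cj)^{j/2}$. By Taylor's formula, $\sigma_i\le(C/j)^j$ for $i>j^d$, and consequently
\[
\sum_ii\,\frac{\sigma_i}{\sigma_i+\lambda}\le Cl^{2d}.
\]
If $f_i(0)^2=o(i)$, this would give $N_\lambda(0)=o(l^{2d})$, a contradiction.
\end{proof}

\section{Appendix}

We prove the two auxiliary facts used above. The first one is standard.

\begin{lemma}\label{christoffel}
For every Mercer basis and all $x\in X$, $\lambda>0$ and $F\in\hh_K$,
\[
|F(x)|^2\le N_\lambda(x)\big(\nor F^2_{L^2(X,\mu)}+\lambda\nor F_K^2\big).
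\]
\end{lemma}
\begin{proof}
Extend $f_i$ to $\R^d$ as $\sigma_i^{-1}L_\mu f_i$. The family $\{\sqrt{\sigma_i}f_i\}$ is orthonormal in $\hh_K$, and the functions orthogonal to it vanish on $X$, see the proof of Theorem~4.1 in \cite{DUV}. So $F=\sum a_i\sqrt{\sigma_i}f_i$ on $X$, with $\sum|a_i|^2\le\nor F_K^2$ and $\sum\sigma_i|a_i|^2=\nor F^2_{L^2(X,\mu)}$. The claim follows from the Cauchy--Schwarz inequality with weights $\sigma_i+\lambda$.
\end{proof}

\begin{lemma}\label{packets}
Let $h,\eps\in(0,1]$, and assume that $|\nabla r|\le1$, $|\nabla^2r|\le Ch$ and $|\nabla^3r|\le Ch^2$. The operators \eqref{defB} and \eqref{defBt} satisfy
\[
\nor{\BB[G]-\widetilde\BB[G]}_{L^2\to L^2}\le Ch\int(1+|z|)^4e^{\eps|z|}\big(|G|+|\nabla G|\big)\,dz .
\]
\end{lemma}
\begin{proof}
Write $z=x-y$ and $\Lambda(z)=(1+|z|)^2e^{\eps|z|}(|G(z)|+|\nabla G(z)|)$. The kernel of $\BB_\theta[G]$ is
\[
B(\theta,z)=e^{-\eps\theta\cdot z}\big(\theta\cdot\nabla G(z)-\eps|\theta|^2G(z)\big).
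\]
For $|\theta|\le1$, it is bounded by $C\Lambda(z)$ together with its first two derivatives in $\theta$.

The kernel of $\BB[G]$ is obtained from $B(\nabla r(x),z)$ by replacing $\nabla r(x)\cdot z$ with $r(x)-r(y)$ in the exponent. Both numbers are at most $|z|$ in modulus, and they differ by $O(h|z|^2)$. So this kernel is $B(\nabla r(x),z)+O(h\Lambda(z))$.

With $\bar x=(x+y)/2$, the kernel of $\widetilde\BB[G]$ is
\[
e^{-h|z|^2/4}\,(h/\pi)^{d/2}\int e^{-h|a-\bar x|^2}B(\nabla r(a),z)\,da .
\]
The function $a\mapsto B(\nabla r(a),z)$ has gradient $O(h\Lambda(z))$ and Hessian $O(h^2\Lambda(z))$. The Gaussian has mean $\bar x$ and variance $O(1/h)$, so the average equals $B(\nabla r(\bar x),z)+O(h\Lambda(z))$. Hence this kernel is $B(\nabla r(x),z)+O(h(1+|z|)^2\Lambda(z))$. Young's inequality completes the proof.
\end{proof}

\end{document}
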